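\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\E{\mathcal{E}}
\def\C{\mathcal{C}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\RR{\mathcal{R}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\D{\mathbb{D}}
\def\X{\mathsf{X}}
\def\K{\mathsf{K}}

\begin{document}
\title{Aggregation, disintegration and the structure of time-consistent sublinear expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sublinear expectations on a Polish space which are continuous from above on continuous functions, assuming neither a dominating measure nor a decomposition of the space into supports. We prove that a compatible family of random variables has a Borel aggregator whenever it depends semicontinuously on the measure. It follows that the conditional expectation given a continuous statistic exists if and only if the representing measures are stable under pasting, and that it is then given by a Borel set-valued kernel. On Wiener space, every time-consistent expectation of this type arises from the construction of Nutz and van Handel. For bounded volatility and bounded market price of risk, we determine exactly which expectations are random $G$-expectations, giving a nondominated counterpart of Delbaen's structure theorem for $m$-stable sets.
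\end{abstract}

\section{Introduction}
An agent who does not know which probability model is correct may assess a random loss by its largest expectation over a family $\Theta$ of models. As information arrives this assessment must be updated, and one would like the updated values to be consistent with the original ones. When $\Theta$ is dominated by a single measure, it is well understood when this can be done. By work of Epstein and Schneider \cite{ES} and Delbaen \cite{Del}, a closed convex family admits consistent updating exactly when it is stable under pasting. In a Brownian filtration, Delbaen also shows that the stable families are those obtained by confining the drift to a predictable convex set.

Without a dominating measure, the argument breaks down at its first step. Each $\theta\in\Theta$ suggests a conditional value, defined $\theta$-almost surely, and there may be no single function which agrees with all of them. This aggregation problem already arises for a Brownian motion with uncertain volatility, as in Peng's $G$-expectation \cite{Peng, DHP}.

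One response is to restrict the family. Soner, Touzi and Zhang \cite{STZ} aggregate over separable classes of volatilities. Cohen \cite{Cohen} isolates a `Hahn property', a decomposition of the space into supports, and under it obtains a dual representation of the conditional expectation and the equivalence of consistency and pasting. Related hypotheses are studied in \cite{LMS, KK}. They sit badly with weak closure. For instance, the argument of \cite[Example 2]{Cohen} shows that the set of all probability measures on a square does not have the Hahn property.

The other response is to take the conditional structure as given. Nutz and van Handel \cite{NvH} and Bouchard and Nutz \cite{BN} start from a set of models for every time and every history, depending measurably on the history. The main examples are the random $G$-expectations \cite{NutzG, NvH, CN}, in which the drift and volatility are confined to a random set. Bartl \cite{Bartl} and Criens and Kupper \cite{CK} obtain dual representations for conditional operators which are already defined pointwise. Nutz and Soner \cite{NS} relate consistency to pasting one measure at a time, and then assume that an aggregator exists. These results do not tell us whether a family which is stable under pasting has a conditional expectation, nor whether the known constructions give all the time-consistent expectations.

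We shall answer these questions for weakly compact convex $\Theta$, that is, for every sublinear expectation which is regular in the sense of Denis, Hu and Peng \cite{DHP}. The key step is an aggregation theorem in which semicontinuity in the measure takes the place of supports (Theorem \ref{thm:agg}). The aggregator is Borel, and no additional set-theoretic axioms are used. We deduce that consistency, stability under pasting and the existence of a Borel disintegration are equivalent (Theorem \ref{thm:dis}), and that the hypotheses of Nutz and van Handel are necessary for time consistency (Theorem \ref{thm:dyn}). Under bounds on the characteristics, we then show that an expectation is a random $G$-expectation if and only if it is time consistent and satisfies a saturation property (Theorem \ref{thm:G}). On the way we find that the closed families of martingale laws for which superhedging duality holds are exactly those specified by a set of paths (Theorem \ref{thm:pred}).

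\section{Sublinear expectations}
Let $\Omega$ be a Polish space with Borel $\sigma$-algebra $\F$. We write $\theta(X)$ for the integral of $X$ under $\theta$, and sets of measures carry the weak topology.

\begin{definition}
A \emph{regular sublinear expectation} is a monotone, subadditive, positively homogeneous map $\E:C_b(\Omega)\to\R$ which preserves constants and satisfies $\E(f_n)\downarrow0$ whenever $f_n\downarrow0$ pointwise.
\end{definition}

The last condition is Daniell's form of countable additivity. It is automatic when $\Omega$ is compact.

\begin{theorem}[See \cite{DHP, Peng}]
The formula $\E(f)=\max_{\theta\in\Theta}\theta(f)$ gives a bijection between regular sublinear expectations and nonempty compact convex sets $\Theta$ of probability measures on $\Omega$.
\end{theorem}

Except in Examples \ref{ex:open} and \ref{ex:closed}, $\E$ and $\Theta$ will always be such a pair. For a $\sigma$-algebra $\G\subseteq\F$, let $\G^\Theta$ be the intersection of the completions of $\G$ under the measures $\theta|_\G$, $\theta\in\Theta$. We put $\E(X)=\sup_{\theta\in\Theta}\theta(X)$ for bounded $\F^\Theta$-measurable $X$. A set is \emph{polar} if it is null for each $\theta\in\Theta$, and \emph{quasi-surely} (q.s.) means outside a polar set.

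We fix a metrisable compactification $\bar\Omega$ of $\Omega$ and a countable dense set $\C\subset C(\bar\Omega)$. By the Hahn--Banach theorem, for a probability measure $\mu$ on $\bar\Omega$,
\begin{equation}\label{eq:member}
\mu\in\Theta\quad\text{if and only if}\quad\mu(f)\leq\E(f)\text{ for all }f\in\C.
\end{equation}

\subsection{Consistency and pasting}
\begin{definition}
A bounded $\G^\Theta$-measurable function $Y$ is a \emph{conditional expectation} of $X$, written $\E_\G(X)$, if
\begin{equation}\label{eq:cond}
\E(I_AX+V)=\E(I_AY+V)
\end{equation}
for all $A\in\G^\Theta$ and all bounded $\G^\Theta$-measurable $V$. We say $\E$ is \emph{$\G$-consistent} if every $f\in C_b(\Omega)$ has a conditional expectation.
\end{definition}

Equation (\ref{eq:cond}) follows from the axioms for $\E_\G$ in \cite{Cohen}, and it is all that we shall need of them.

\begin{lemma}\label{lem:basic}
If $\E_\G(X)$ exists, it is q.s.\ unique, and $E_\theta[X|\G]\leq\E_\G(X)$ $\theta$-a.s.\ for all $\theta\in\Theta$. If $\G'\subseteq\G$ and $\E_{\G'}(X)$ also exists, then $\E_{\G'}(\E_\G(X))=\E_{\G'}(X)$.
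\end{lemma}
\begin{proof}
Let $Y,Y'$ be conditional expectations of $X$. Taking $V=-I_AY$ gives $\E(I_A(Y'-Y))=\E(I_A(X-Y))=0$ for all $A\in\G^\Theta$, which proves the first two claims. The third is immediate from (\ref{eq:cond}).
\end{proof}

The following is the pasting property of \cite{Cohen}, stated without reference to supports. It involves only two measures at a time.

\begin{definition}
$\Theta$ is \emph{stable under $\G$-pasting} if, whenever $\theta,\theta'\in\Theta$, $A\in\G$ and $\theta|_\G\ll\theta'|_\G$ on $A$, it contains the measure
\[\psi(\cdot)=\theta\big(I_A\,\theta'(\,\cdot\,|\G)+I_{A^c}\,\theta(\,\cdot\,|\G)\big).\]
\end{definition}

\section{Constructing the conditional expectation}
\subsection{An aggregation theorem}
Let $\N$ be a compact convex set of probability measures on a Polish space $\X$. We shall use Fan's minimax theorem \cite{Fan}: if a real function $F(u,\nu)$ is convex in $u$, and is concave and upper semicontinuous as $\nu$ ranges over a compact convex set, then $\inf_u\max_\nu F=\max_\nu\inf_uF$.

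\begin{lemma}\label{lem:minimax}
Let $\mathcal{U}$ be a convex set, and let $F_1,\dots,F_m:\mathcal{U}\times\N\to\R$ be convex in the first variable, and concave and upper semicontinuous in the second. If $\inf_u\max_iF_i(u,\nu_i)\leq0$ for all $\nu_1,\dots,\nu_m\in\N$, then
\[\inf_u\max_i\max_{\nu\in\N}F_i(u,\nu)\leq0.\]
\end{lemma}
\begin{proof}
For a probability vector $\lambda$, the minimax theorem on $\N^m$ shows that $\inf_u\sum_i\lambda_i\max_\nu F_i(u,\nu)\leq0$. Now apply it again, on the simplex of vectors $\lambda$.
\end{proof}

\begin{theorem}\label{thm:agg}
Let $\{\phi^\nu\}_{\nu\in\N}$ be uniformly bounded Borel functions on $\X$ which are
\begin{enumerate}[(i)]
\item (Compatible) $\phi^\nu=\phi^{\nu'}$ $\nu$-a.s.\ whenever $\nu\ll\nu'$, and
\item (Semicontinuous) $\nu\mapsto\nu(h\phi^\nu)$ is upper semicontinuous on $\N$ for each nonnegative $h\in C_b(\X)$.
\end{enumerate}
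Then there are uniformly bounded continuous functions $u_k$ such that
\[\phi:=\liminf_{n\to\infty}\frac1n\sum_{k=1}^nu_k\]
satisfies $\phi=\phi^\nu$ $\nu$-a.s.\ for every $\nu\in\N$.
\end{theorem}
\begin{proof}
We may assume $0\leq\phi^\nu\leq1$. By (i), the maps in (ii) are affine. In particular, by the Hahn--Banach theorem and the Lindel\"of property, there are continuous affine functions $\ell_1,\ell_2,\dots$ on $\N$ with $\nu(\phi^\nu)=\inf_j\ell_j(\nu)$.

Let $\mathcal{U}=C(\X;[0,1])$. Fix a sequence $(v_k)$ in $\mathcal{U}$ which separates points and in which each term occurs infinitely often. Suppose $u_1,\dots,u_n\in\mathcal{U}$ have been chosen, and let $\mathcal{H}_n$ consist of the $4^n$ products $\prod_{k\leq n}u_k'v_k'$, where $u_k'\in\{u_k,1-u_k\}$ and $v_k'\in\{v_k,1-v_k\}$. We choose $u_{n+1}\in\mathcal{U}$ so that, for all $\nu\in\N$,
\begin{align}
\nu(h\phi^\nu)-\nu(hu_{n+1})&\leq8^{-n}\qquad\text{for }h\in\mathcal{H}_n,\label{eq:lower}\\
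\nu(u_{n+1})-\ell_j(\nu)&\leq8^{-n}\qquad\text{for }j\leq n.\label{eq:upper}
\end{align}
This is possible by Lemma \ref{lem:minimax}. Indeed, given finitely many $\nu_i\in\N$ with average $\bar\nu$, we have $\phi^{\nu_i}=\phi^{\bar\nu}$ $\nu_i$-a.s.\ for each $i$, and $\phi^{\bar\nu}$ can be approximated in $L^1(\bar\nu)$ by elements of $\mathcal{U}$.

Now fix $\nu\in\N$. On an auxiliary probability space, let $\xi$ have law $\nu$ and, conditionally on $\xi$, let $U_1,V_1,U_2,V_2,\dots$ be independent $\{0,1\}$-valued variables, where $U_k$ has mean $u_k(\xi)$ and $V_k$ has mean $v_k(\xi)$. Put $\mathcal{A}_n=\sigma(U_k,V_k:k\leq n)$ and
\[m_n=E[\phi^\nu(\xi)|\mathcal{A}_n],\qquad p_n=E[U_{n+1}|\mathcal{A}_n].\]
By the law of large numbers, each $v_k(\xi)$ is a.s.\ equal to an $\mathcal{A}_\infty$-measurable variable. As the $v_k$ generate the Borel $\sigma$-algebra of $\X$, we obtain $m_n\to\phi^\nu(\xi)$ a.s.

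The conditional probability, given $\xi$, of an atom $A$ of $\mathcal{A}_n$ is $h(\xi)$ for some $h\in\mathcal{H}_n$. Hence (\ref{eq:lower}) says that $E[I_A(m_n-p_n)]\leq8^{-n}$. Summing over the atoms on which $m_n>p_n$ gives $E[(m_n-p_n)^+]\leq2^{-n}$, and so
\[\liminf_np_n\geq\phi^\nu(\xi)\quad\text{a.s.}\]
The sequences $U_k-p_{k-1}$ and $U_k-u_k(\xi)$ are bounded martingale differences, for the filtrations $\mathcal{A}_k$ and $\mathcal{A}_k\vee\sigma(\xi)$ respectively. Their Ces\`aro means therefore tend to zero a.s., and it follows that $\phi\geq\phi^\nu$ $\nu$-a.s. Finally, Fatou's lemma and (\ref{eq:upper}) give $\nu(\phi)\leq\inf_j\ell_j(\nu)=\nu(\phi^\nu)$, so equality holds.
\end{proof}

\begin{remark}
Using a minimax theorem to make an approximation uniform over a compact convex set of measures is classical, as in Rainwater's lemma \cite{Rain}. The passage to Ces\`aro means through martingale differences goes back to Koml\'os \cite{Kom}. Here the minimax step only gives approximation against finitely many test functions, and the averaging converts this into an almost sure statement under every measure at once. The aggregator need not be quasi-continuous.
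\end{remark}

\subsection{A disintegration theorem}
Let $\pi:\Omega\to\X$ be a continuous map into a Polish space, and let $\G=\sigma(\pi)$. For a probability measure $\theta$ on $\Omega$, we write $\pi\theta$ for its image and $\theta_x$ for a regular conditional distribution given $\pi=x$.

We need two standard facts about a Borel set in a product of Polish spaces. If its sections are $\sigma$-compact, then its projection is Borel and it has a Borel selection \cite[Theorem 18.18]{Kec}. In general, the supremum of a bounded upper semianalytic function over its sections is upper semianalytic, and is attained within $\epsilon$ by a universally measurable selection. This applies to $\mu\mapsto\mu(X)$ whenever $X$ is bounded and upper semianalytic, in particular when $X$ is bounded and Borel \cite[Propositions 7.47, 7.48 and 7.50]{BS}.

\begin{theorem}\label{thm:dis}
For a regular sublinear expectation, the following are equivalent.
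\begin{enumerate}[(i)]
\item $\E$ is $\G$-consistent.
\item $\Theta$ is stable under $\G$-pasting.
\item There are compact convex (possibly empty) sets $\Theta_x$ of probability measures on $\pi^{-1}(x)$, with $\{(x,\mu):\mu\in\Theta_x\}$ Borel, such that
\[\Theta=\{\theta:\ \pi\theta\in\pi\Theta\text{ and }\theta_x\in\Theta_x\text{ for $\pi\theta$-almost all }x\}.\]
\end{enumerate}
In this case every bounded upper semianalytic $X$ has the conditional expectation
\begin{equation}\label{eq:dual}
\E_\G(X)(\omega)=\sup_{\mu\in\Theta_{\pi(\omega)}}\mu(X),
\end{equation}
taken to be zero on the polar set where $\Theta_{\pi(\omega)}$ is empty. For $X\in C_b(\Omega)$ this function is $\G$-measurable.
\end{theorem}
\begin{proof}
\emph{(i) implies (ii).} For a pasted measure $\psi$ and $f\in\C$, Lemma \ref{lem:basic} gives $\psi(f)\leq\theta(\E_\G(f))\leq\E(f)$. Hence $\psi\in\Theta$ by (\ref{eq:member}).

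\emph{(ii) implies (iii).} The set $\N=\pi\Theta$ is compact and convex. For $f\in\C$ and $\nu\in\N$, let $\phi_f^\nu$ be the $\nu$-essential supremum of the functions $x\mapsto\theta_x(f)$, over those $\theta\in\Theta$ with $\pi\theta=\nu$. Pasting shows that this family is upward directed. Hence, for nonnegative $h\in C_b(\X)$,
\begin{equation}\label{eq:fibre}
\nu(h\phi_f^\nu)=\max\{\theta((h\circ\pi)f):\theta\in\Theta,\ \pi\theta=\nu\}.
\end{equation}
As $\Theta$ is compact and $\pi$ is continuous, this is upper semicontinuous in $\nu$.

To check compatibility, let $\theta,\theta'\in\Theta$ have images $\nu\ll\nu'$. Pasting the kernel of $\theta'$ into $\theta$ everywhere shows that $\theta'_x(f)\leq\phi_f^\nu(x)$ $\nu$-a.s. Pasting the kernel of $\theta$ into $\theta'$ on $\{d\nu/d\nu'>0\}$ shows that $\theta_x(f)\leq\phi_f^{\nu'}(x)$ $\nu$-a.s. As essential suprema are attained along sequences, $\phi_f^\nu=\phi_f^{\nu'}$ $\nu$-a.s. Theorem \ref{thm:agg} now gives a Borel aggregator $\phi_f$.

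Let $\bar\Theta_x$ be the set of probability measures $\mu$ on $\bar\Omega$ such that $\mu(f)\leq\phi_f(x)$ for all $f\in\C$. These sets are compact and convex, and their graph is Borel. For $\theta\in\Theta$ we have $\theta_x\in\bar\Theta_x$ $\pi\theta$-a.s. Conversely, let $\nu\in\N$ and let $\kappa$ be a kernel with $\kappa_x\in\bar\Theta_x$ $\nu$-a.s. By (\ref{eq:fibre}) with $h=1$, we have $\int\kappa_x(f)\nu(dx)\leq\nu(\phi_f)\leq\E(f)$ for all $f\in\C$, so
\begin{equation}\label{eq:mix}
\int\kappa_x\,\nu(dx)\in\Theta.
\end{equation}

It remains to discard the measures which charge $\bar\Omega\setminus\Omega$. As this set is $\sigma$-compact, the Borel set $\{(x,\mu):\mu\in\bar\Theta_x,\ \mu(\Omega)<1\}$ has $\sigma$-compact sections. It therefore has a Borel projection $N$ and a Borel selection. Given $\theta\in\Theta$, apply (\ref{eq:mix}) to the kernel which equals this selection on $N$ and $\theta_x$ elsewhere. The resulting measure is carried by $\Omega$, so $\pi\theta(N)=0$. We obtain (iii) by setting $\Theta_x=\emptyset$ for $x\in N$, and $\Theta_x=\{\mu\in\bar\Theta_x:\mu(\pi^{-1}(x))=1\}$ otherwise.

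\emph{(iii) implies (i) and the final statements.} Let $Y$ be the right-hand side of (\ref{eq:dual}). By the facts recalled above, $Y$ is $\G^\Theta$-measurable, and is $\G$-measurable if $X$ is continuous. For $\theta\in\Theta$ we have $E_\theta[X|\G]\leq Y$, which gives `$\leq$' in (\ref{eq:cond}). Given $\epsilon>0$, choose a kernel $\kappa_x\in\Theta_x$ which attains the supremum within $\epsilon$ for $\pi\theta$-almost all $x$. Then $\psi=\int\kappa_x\,\pi\theta(dx)$ belongs to $\Theta$ and agrees with $\theta$ on $\G^\Theta$, so $\psi(I_AX+V)\geq\theta(I_AY+V)-\epsilon$. This gives `$\geq$'.
\end{proof}

\begin{remark}
Suppose $\Omega=\X^n$ and $\E$ is consistent at every date. Apply the theorem to the image of $\Theta$ on $\X^{t+1}$ and the projection onto $\X^t$, for each $t$. We find that $\Theta$ consists of all the laws whose one-step kernels select from certain set-valued maps with Borel graphs. For regular expectations, the product structure assumed in \cite{BN} is thus a consequence of time consistency.
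\end{remark}

Compactness cannot be omitted from the theorem, nor weakened to closedness.

\begin{example}\label{ex:open}
Let $\Omega=[0,1]\times\{0,1\}$, with coordinates $(x,y)$ and $\pi=x$. Let $\Theta$ consist of all $\theta$ for which $\theta(\,\cdot\times\{1\})$ is absolutely continuous with respect to Lebesgue measure. This set is convex and stable under pasting. A conditional expectation $Y$ of $y$ would satisfy $\E(I_{\{x=c\}}Y)=\E(I_{\{x=c\}}y)=0$ for every $c$, so $Y\leq0$ everywhere. This contradicts $\E(Y)=\E(y)=1$.
\end{example}

\begin{example}\label{ex:closed}
Let $\mathsf{P}$ be the Borel set of laws $p$ on $\{0,1\}^{\mathbb{N}}$ under which the coordinates converge in probability to a constant $c(p)$. Give it a finer Polish topology which makes $c$ continuous. Let $\X$ be the disjoint union of $\mathsf{P}$ and $\{0,1\}^{\mathbb{N}}$, let $\Omega=\X\times\{0,1\}$, and let $\Theta$ consist of all mixtures of the measures $\frac12(\delta_p+p)\otimes\delta_{c(p)}$. The mixing measure can be read off from the restriction to $\mathsf{P}$, so $\Theta$ is closed and convex. Under each mixture, the second coordinate is a.s.\ a function of the first, so pasting has no effect and (ii) holds. If (iii) held, then (\ref{eq:dual}) would give a Borel function on $\{0,1\}^{\mathbb{N}}$ equal to $c(p)$ $p$-a.s.\ for all $p\in\mathsf{P}$. Blackwell \cite{Bla} showed that there is no such function.
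\end{example}

\section{Time consistency on Wiener space}
From now on $\Omega=\{\omega\in C([0,T];\R^d):\omega_0=0\}$, with canonical process $B$. Let $\pi_t\omega$ be the path stopped at $t$, let $\F_t=\sigma(\pi_t)$, and let $\D$ be the set of rational multiples of $T$ in $[0,T]$. We call $\E$ \emph{time consistent} if it is $\F_t$-consistent for all $t$, and then write $\E_t$ for $\E_{\F_t}$.

We recall that the predictable processes are the Borel functions of $(t,\pi_t\omega)$. By Galmarino's test, every $\{\F_t\}$-stopping time $\tau\leq T$ is predictable, and $\F_\tau=\F_{\tau-}=\sigma(\pi_\tau)$. When using stochastic calculus under a fixed measure, we pass to the usual augmentation.

\subsection{Dynamic programming}
The following is the standing assumption of Nutz and van Handel \cite{NvH}, written without shifting the paths and with Borel in place of analytic graphs.

\begin{definition}
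A \emph{dynamic family} assigns to each $(t,\omega)$ a set $\Theta(t,\omega)$ of laws carried by $\{\pi_t=\pi_t\omega\}$, depending only on $(t,\pi_t\omega)$ and with Borel graph, such that the following hold for all $\mu\in\Theta(t,\omega)$ and all stopping times $t\leq\tau\leq T$.
\begin{enumerate}[(i)]
\item (Conditioning) $\mu(\,\cdot\,|\F_\tau)(\omega')\in\Theta(\tau(\omega'),\omega')$ for $\mu$-almost all $\omega'$.
\item (Concatenation) If $\kappa$ is an $\F_\tau$-measurable kernel with $\kappa_{\omega'}\in\Theta(\tau(\omega'),\omega')$ for $\mu$-almost all $\omega'$, then $\int\kappa_{\omega'}\,\mu(d\omega')\in\Theta(t,\omega)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:dyn}
For a regular sublinear expectation, the following are equivalent.
\begin{enumerate}[(i)]
\item $\E$ is time consistent.
\item $\Theta$ is stable under $\F_t$-pasting for every $t$.
\item $\Theta$ is the set of laws under which each member of some countable family of bounded adapted processes $(Y_r)_{r\in\D}$ is a supermartingale.
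\item $\Theta=\Theta(0,0)$ for some dynamic family.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:dis} gives the equivalence of (i) and (ii), and (iv) implies (ii) by conditioning and concatenating at time $t$.

\emph{(i) implies (iii).} For $f\in\C$, let $Y_r$ be the $\F_r$-measurable version of $\E_r(f)$, with $Y_0=\E(f)$ and $Y_T=f$. By Lemma \ref{lem:basic}, $Y$ is a supermartingale under each $\theta\in\Theta$. Any law under which all these processes are supermartingales belongs to $\Theta$, by (\ref{eq:member}).

\emph{(iii) implies (iv).} We follow the usual argument for martingale problems \cite{SV}. Put $Y_{t-}=\liminf_{r\uparrow t}Y_r$, the limit being over $r<t$ in $\D$, and $Y_{0-}=Y_0$. Let $\Theta(t,\omega)$ consist of the laws $\mu$ carried by $\{\pi_t=\pi_t\omega\}$ such that, for each $Y$ in the family, $(Y_r)_{r\geq t}$ is a $\mu$-supermartingale and $\mu(Y_r)\leq Y_{t-}(\omega)$ for all $r\geq t$. Testing on countable algebras which generate the $\F_r$, we see that these are countably many Borel conditions. Clearly $\Theta(0,0)=\Theta$.

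Fix $\mu\in\Theta(t,\omega)$ and $\tau\geq t$. As $\F_t$ is $\mu$-trivial, either $\tau=t$ a.s., when there is nothing to prove, or $\tau>t$ a.s. In the latter case, for $r,s\in\D$ with $t\leq r\leq s$, put
\[W_s=Y_sI_{\{\tau>s\}}+Y_{\tau-}I_{\{\tau\leq s\}}.\]
This is the left limit at $\tau$ of the c\`adl\`ag supermartingale which equals $Y_{u+}$ for $t\leq u<s$ and $Y_s$ for $u\geq s$. The predictable sampling theorem gives
\[E_\mu[Y_s|\F_\tau]\leq W_s,\qquad E_\mu[W_s|\F_r]\leq Y_r\text{ on }\{\tau>r\},\qquad\mu(W_s)\leq Y_{t-}(\omega).\]
For $A\in\F_r$ we also have $E_\mu[I_A(Y_s-Y_r)|\F_\tau]\leq0$ on $\{\tau\leq r\}$. Together with the first inequality, this proves the conditioning property.

Now let $\kappa$ be as in the concatenation property. Then $\kappa(Y_s)\leq W_s$ $\mu$-a.s., and for $A\in\F_r$,
\[\kappa(I_A(Y_s-Y_r))\leq I_{A\cap\{\tau>r\}}(W_s-Y_r)\quad\mu\text{-a.s.}\]
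Integrating, and using the second and third inequalities, completes the proof.
\end{proof}

\begin{remark}
The main theorem of \cite{NvH} therefore applies to every time-consistent regular expectation: the operators $X\mapsto\sup_{\mu\in\Theta(\tau(\omega),\omega)}\mu(X)$ satisfy the tower property at all stopping times, for all upper semianalytic $X$.
\end{remark}

\subsection{Uncertain volatility}
Fix $L>0$, and consider the compact convex set of vectors and symmetric matrices
\[\K=\{(b,a):\ 0\leq a\leq L\,\mathrm{Id},\ bb^\top\leq La\}.\]
Let $\RR$ be the set of laws $P$ under which $B=M^P+\int b^Pdt$, where $M^P$ is a martingale, $\langle B\rangle=\int a\,dt$ and $(b^P,a)\in\K$ almost everywhere. We take $b^P$ predictable with $|b^P|\leq L$. The predictable process $a$ can be chosen independently of $P$ \cite{Kar}. The martingale laws in $\RR$ form a compact convex set $\M$.

We now assume that $\Theta\subseteq\RR$. This holds, for some $L$, whenever $\E$ is dominated by a $G$-expectation which has either no drift, or bounded drift and nondegenerate volatility.

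\begin{definition}
$\Theta$ is \emph{saturated} if it contains every $Q\in\RR$ such that, for some $P\in\Theta$, we have $Q\ll P$ and $b^Q=b^P$ $dt\times Q$-a.e.
\end{definition}

For martingale laws this notion, and its use in the next lemma, are those of Nutz \cite{NutzJ}. We need the optional decomposition theorem \cite{Kra, FK}: if $M$ is a continuous local martingale, and a bounded c\`adl\`ag process $Y$ is a supermartingale under all equivalent local martingale measures for $M$, then $Y=Y_0+\int Z\,dM-K$ for a predictable $Z$ and an adapted nondecreasing $K$ with $K_0=0$.

\begin{lemma}\label{lem:opt}
Suppose $\E$ is time consistent and $\Theta$ is saturated. For $f\in C_b(\Omega)$, let $Y_t=\limsup_{r\downarrow t}\E_r(f)$, the limit being over $r>t$ in $\D$, and let $Y_T=f$. Under each $P\in\Theta$ we have $Y_0\leq\E(f)$ and
\[Y=Y_0+\int Z\,dM^P-K,\]
where $K$ is nondecreasing, $K_0=0$ and $P(\int_0^TZ^\top aZ\,dt)<\infty$.
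\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic}, under every $Q\in\Theta$ the process $Y$ is a bounded c\`adl\`ag supermartingale with $Q(Y_0)\leq\E(f)$. By saturation, this applies to all equivalent local martingale measures for $M^P$. These include the equivalent measures with an $\F_{0+}$-measurable density, so $Y_0\leq\E(f)$. The optional decomposition theorem gives $Z$ and $K$. The last claim holds because a bounded supermartingale has integrable quadratic variation.
\end{proof}

By a \emph{simple strategy} we mean a finite sum $H=\sum_ih_iI_{]t_i,t_{i+1}]}$, with each $h_i$ bounded, continuous and $\F_{t_i}$-measurable. Its gains $H\cdot B$ are defined path by path. We say that $f$ is \emph{superhedged from $c$ on a set $S$} if there are simple strategies $H^k$ and stopping times $\tau_k\leq T$ such that the gains $(H^k\cdot B)_{\cdot\wedge\tau_k}$ have a common constant lower bound on $\Omega$, and
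\[c+\liminf_k\,(H^k\cdot B)_{\tau_k}\geq f\quad\text{on }S.\]
Limits of this kind are standard in pathwise finance, see \cite{BKN}. By Fatou's lemma, it follows that
\begin{equation}\label{eq:fatou}
Q(f)\leq c\quad\text{for all }Q\in\M\text{ with }Q(S)=1.
\end{equation}

\begin{theorem}\label{thm:pred}
For a nonempty closed convex set $\Theta\subseteq\M$, the following are equivalent, and they imply that $\E$ is time consistent.
\begin{enumerate}[(i)]
\item $\Theta$ is saturated.
\item Every $f\in C_b(\Omega)$ is superhedged from $\E(f)$ outside a polar set.
\item $\Theta=\{P\in\M:(dt\times P)(\Sigma^c)=0\}$ for some predictable set $\Sigma$.
\item $\Theta=\{P\in\M:P(S)=1\}$ for some Borel set $S\subseteq\Omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (iii) implies (iv) and (iv) implies (i). By (\ref{eq:fatou}) and (\ref{eq:member}), (ii) also implies (i). So assume (i). A pasting of $P,P'\in\Theta$ belongs to $\M$ and is absolutely continuous with respect to $(P+P')/2$. It therefore lies in $\Theta$, and $\E$ is time consistent by Theorem \ref{thm:dis}.

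Let $r\in\D$ and let $f\in C_b(\Omega)$ be $\F_r$-measurable. We claim that $f$ is superhedged from $\E(f)$ on a set $S(f,r)\in\F_r$ with polar complement. Adding a constant, we may assume $f\geq0$. For a simple strategy $H$, define the shortfall
\[\rho(H)=\sup_{t\leq r}\big(fI_{\{t=r\}}-\E(f)-(H\cdot B)_t\big)^+.\]
This is convex in $H$, and is continuous with linear growth in $\omega$. Hence $P\mapsto P(\rho(H))$ is continuous and affine on $\Theta$.

Fix $P\in\Theta$. In Lemma \ref{lem:opt} we have $Y\geq0$ and $Y_r=f$, so the integrand $Z$ has zero shortfall $P$-a.s. Approximating $Z$ by simple strategies and using Doob's inequality, we see that $\inf_HP(\rho(H))=0$. By the minimax theorem, there are simple $H^k$ with $\E(\rho(H^k))\leq2^{-k}$. The claim follows with
\[S(f,r)=\{\rho(H^k)\to0\},\qquad\tau_k=r\wedge\inf\{t:\E(f)+(H^k\cdot B)_t\leq-1\}.\]
Taking $r=T$ gives (ii).

For (iii), let $\Sigma$ be the set of $(t,\omega)$ such that $\omega\in S(f\circ\pi_r,r)$ for all $f\in\C$ and all $r\in\D$ with $r<t$. It is predictable, and has full measure for each $P\in\Theta$. If it has full measure for $Q\in\M$, then (\ref{eq:fatou}) gives $Q(f\circ\pi_r)\leq\E(f\circ\pi_r)$ for all $f\in\C$ and $r<T$ in $\D$. As $r\uparrow T$, we have $f\circ\pi_r\to f$ boundedly and uniformly on compact sets. Since $\Theta$ is tight, $Q(f)\leq\E(f)$, so $Q\in\Theta$.
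\end{proof}

\begin{remark}
A set $S$ as in (iv) is a prediction set in the sense of Mykland \cite{Myk}. The paper \cite{BKN} starts from a suitably closed prediction set and proves duality, whereas here the set is constructed from the measures. In discrete time, the quasi-sure and pathwise formulations were related by Ob{\l}\'oj and Wiesel \cite{OW}, with a product structure assumed.
\end{remark}

\subsection{Uncertain drift and volatility}
\begin{definition}
$\E$ is a \emph{random $G$-expectation} if there are compact convex (possibly empty) sets $D(t,\omega)\subseteq\K$, with predictably measurable graph, such that
\[\Theta=\{P\in\RR:(b^P,a)\in D\quad dt\times P\text{-a.e.}\}.\]
\end{definition}

To find $D$, we shall identify the permitted drifts under each measure and then aggregate. In the next two lemmas, $\E$ is time consistent and $\Theta\subseteq\RR$ is saturated.

Let $\nu_P$ be the image of $T^{-1}dt\times P$ under $(t,\omega)\mapsto(t,\pi_t\omega)$. We regard predictable processes as Borel functions on the range of this map, which is a Polish space. The map $P\mapsto\nu_P$ is affine and continuous. Given $P\in\Theta$, consider all $P'\in\Theta$ with $\nu_P\ll\nu_{P'}$. Choose among them a sequence $P_1=P,P_2,\dots$ whose drifts are dense, in $L^1(\nu_P)$, among the drifts of all such $P'$. Put
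\[g^P(z)=\sup_j\,z\cdot b^{P_j},\qquad z\in\R^d.\]
This is $L$-Lipschitz in $z$. For each $z$, it is the $\nu_P$-essential supremum of the processes $z\cdot b^{P'}$.

\begin{lemma}\label{lem:dom}
Let $P\in\Theta$ and $Q\in\RR$, with $Q\ll P$. If $z\cdot b^Q\leq g^P(z)$ $\nu_Q$-a.e.\ for all $z\in\Q^d$, then $Q\in\Theta$.
\end{lemma}
\begin{proof}
Let $f\in\C$, and take $Y$ and $Z$ from Lemma \ref{lem:opt} under $\bar P=\sum_j2^{-j}P_j\in\Theta$. As $(Z\cdot b)^2\leq LZ^\top aZ$ for $(b,a)\in\K$, all the integrals below exist. The process $A=Y_0+\int Z\,dB-Y$ has finite variation, and its singular part with respect to $dt$ is nondecreasing. Let $\alpha$ be a predictable version of its derivative.

Under $P_j\ll\bar P$ we have
\[Y=Y_0+\int Z\,dM^{P_j}-\Big(A-\int Z\cdot b^{P_j}dt\Big).\]
Compare this with the decomposition given by Lemma \ref{lem:opt} under $P_j$. A continuous local martingale of finite variation is constant, so the term in brackets is nondecreasing. Thus $\alpha\geq Z\cdot b^{P_j}$ holds $\nu_{P_j}$-a.e., and hence $\nu_P$-a.e. Taking the supremum over $j$,
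\[\alpha\geq g^P(Z)\geq Z\cdot b^Q\qquad\nu_Q\text{-a.e.}\]
Writing the same decomposition under $Q$, we see that the bounded process $Y$ is a $Q$-supermartingale. Therefore $Q(f)\leq Q(Y_0)\leq\E(f)$, and (\ref{eq:member}) applies.
\end{proof}

We shall use Girsanov's theorem in the following form. Suppose $P\in\RR$, $\beta$ is predictable with $(\beta,a)\in\K$ a.e., and $\beta=b^P$ outside a time interval of length $\delta$. Then $\beta-b^P=a\eta$ with $\eta^\top a\eta\leq4L$. Hence there is an equivalent law $Q\in\RR$ with drift $\beta$, and
\begin{equation}\label{eq:gir}
Q(u)^2\leq e^{4L\delta}P(u^2),\quad P(u)^2\leq e^{4L\delta}Q(u^2)\qquad\text{for all }u\in C_b(\Omega).
\end{equation}
These inequalities pass to weak limits of the pair $(P,Q)$. They imply that $P$ and $Q$ are equivalent, with total variation distance at most $(e^{4L\delta}-1)^{1/2}$.

\begin{lemma}\label{lem:gen}
For each $z\in\R^d$ there is a predictable process $g(z)$ such that $g(z)=g^P(z)$ $\nu_P$-a.e.\ for every $P\in\Theta$.
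\end{lemma}
\begin{proof}
We check the conditions of Theorem \ref{thm:agg} on $\N=\{\nu_P:P\in\Theta\}$.

Suppose $P,Q\in\Theta$ and $\nu_P\ll\nu_Q$. By definition, $g^Q(z)\leq g^P(z)$ $\nu_P$-a.e. Conversely, let $P'\in\Theta$ with $\nu_P\ll\nu_{P'}$, and put $R=(1-\epsilon)P'+\epsilon Q$. Then $z\cdot b^R\leq g^Q(z)$ $\nu_Q$-a.e. Taking expectations of the gains of simple strategies gives
\[b^R\nu_R=(1-\epsilon)b^{P'}\nu_{P'}+\epsilon b^Q\nu_Q,\]
so $b^R\to b^{P'}$ in $L^1(\nu_{P'})$ as $\epsilon\downarrow0$. Hence $z\cdot b^{P'}\leq g^Q(z)$ $\nu_P$-a.e., which proves compatibility.

For semicontinuity, let $P^n\to P$ in $\Theta$. Fix an interval $J=\,]s,s+\delta]$ and a continuous $\F_s$-measurable $h$ with $0\leq h\leq1$. Below, $C$ denotes a constant depending only on $L$, $T$ and $z$. Define $\beta^n=b^{P^n}$ outside $J$. On $J$, let $\beta^n$ be the first drift $b$, in the sequence defining $g^{P^n}$, for which $z\cdot b\geq g^{P^n}(z)-\delta$. Let $Q^n$ be the Girsanov transform of $P^n$ with drift $\beta^n$. By Lemma \ref{lem:dom}, $Q^n\in\Theta$, and by (\ref{eq:gir}),
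\[P^n\Big(h\int_Jg^{P^n}(z)dt\Big)\leq Q^n\big(h\,z\cdot(B_{s+\delta}-B_s)\big)+C\delta^{3/2}.\]
Any subsequence of $(Q^n)$ has a further subsequence converging to some $Q\in\Theta$, and the pair $(P,Q)$ satisfies (\ref{eq:gir}). By compatibility, $z\cdot b^Q\leq g^Q(z)=g^P(z)$ a.e., so
\[Q\big(h\,z\cdot(B_{s+\delta}-B_s)\big)\leq P\Big(h\int_Jg^P(z)dt\Big)+C\delta^{3/2}.\]
As the second moments of $B$ are bounded over $\RR$, we conclude that
\[\limsup_nP^n\Big(h\int_Jg^{P^n}(z)dt\Big)\leq P\Big(h\int_Jg^P(z)dt\Big)+2C\delta^{3/2}.\]

Now let $h$ be a Lipschitz function of $(t,\pi_t\omega)$ with $0\leq h\leq1$. Freezing it at the left endpoints of a uniform partition of mesh $\delta$ produces an error $O(\delta^{1/2})$ in $L^1(\nu_R)$, uniformly in $R\in\RR$. Summing the last inequality over the partition and letting $\delta\to0$ gives
\[\limsup_n\nu_{P^n}(hg^{P^n}(z))\leq\nu_P(hg^P(z)).\]
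By scaling and tightness, this extends to all nonnegative bounded continuous $h$. As $\Theta$ is compact, semicontinuity on $\N$ follows.
\end{proof}

We can now give the structure theorem.

\begin{theorem}\label{thm:G}
A regular sublinear expectation with $\Theta\subseteq\RR$ is a random $G$-expectation if and only if it is time consistent and $\Theta$ is saturated.
\end{theorem}
\begin{proof}
For a random $G$-expectation, saturation is clear. The pasting of $P'$ into $P$ on $A\in\F_t$ agrees with $P$ on $\F_t$ and on $A^c$. On $A$, it has an $\F_t$-measurable density with respect to $P'$, and so has drift $b^{P'}$ after time $t$. It therefore belongs to $\Theta$, and Theorem \ref{thm:dis} gives time consistency.

For the converse, consider
\[\Theta^0=\{Q\in\M:Q\ll P\text{ for some }P\in\Theta\}.\]
This set is convex and saturated, and by Girsanov's theorem each $P\in\Theta$ is equivalent to one of its members. We claim that it is closed. If $Q\in\Theta^0$ and $Q\ll P'\in\Theta$, then the Girsanov transform $P$ of $Q$ with drift $b^{P'}$ belongs to $\Theta$, by saturation. Thus $\Theta^0$ is the set of $Q\in\M$ which satisfy (\ref{eq:gir}), with $\delta=T$, for some $P\in\Theta$. As $\Theta$ is compact, the claim follows.

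Let $\Sigma$ be the predictable set given for $\Theta^0$ by Theorem \ref{thm:pred}(iii), and take $g$ from Lemma \ref{lem:gen}. Put $D=\emptyset$ outside $\Sigma$, and on $\Sigma$ put
\[D(t,\omega)=\{(b,a_t(\omega))\in\K:\ z\cdot b\leq g(z)(t,\omega)\text{ for all }z\in\Q^d\}.\]
For $P\in\Theta$, the set $\Sigma$ has full measure and $z\cdot b^P\leq g^P(z)=g(z)$ a.e., so $(b^P,a)\in D$ a.e.

Conversely, suppose $Q\in\RR$ and $(b^Q,a)\in D$ a.e. Then $\Sigma$ has full measure for $Q$, and hence for its Girsanov transform $Q^0$ with zero drift. By the choice of $\Sigma$, we have $Q^0\in\Theta^0$, so $Q\ll P$ for some $P\in\Theta$. Therefore $z\cdot b^Q\leq g(z)=g^P(z)$ $\nu_Q$-a.e.\ for all $z\in\Q^d$, and Lemma \ref{lem:dom} shows that $Q\in\Theta$.
\end{proof}

\begin{remark}
The sets $D(t,\omega)$ are only claimed to be measurable in $(t,\omega)$, as in \cite{NvH}. Since the volatility can be read from the path, they restrict it through $\Sigma$, while the drift is restricted through $g$.
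\end{remark}

\begin{example}
Time consistency does not imply saturation. Let $d=1$ and $L\geq4$, and let $\Theta$ consist of the average of the laws of $W$ and $2W$, for $W$ a Brownian motion. Then $\E$ is linear, and so time consistent. However, any constraint on $(b,a)$ which admits the average also admits each of the two laws.
\end{example}

\section{Conclusion}
For regular sublinear expectations, we have shown that pasting two measures at a time is enough to produce conditional expectations, with Borel disintegrations, without a dominating measure or the Hahn property. The measurable structure usually assumed for dynamic programming is therefore a consequence of time consistency. On Wiener space, under the bounds defining $\RR$, time consistency and saturation together characterise the random $G$-expectations.

Examples \ref{ex:open} and \ref{ex:closed} show that the disintegration theorem needs some hypothesis beyond closedness and convexity. We have not treated conditioning on an arbitrary Borel statistic, and our proof of Theorem \ref{thm:G} uses both the continuity of the paths and the bound on the market price of risk.

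\end{document}
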